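\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tN}{\widetilde\nabla}
\newcommand{\PART}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}\medskip}

\begin{document}
\title{Extensions, Levi subgroups and singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
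Let $H$ be a Levi subgroup of a simple algebraic group $G$ in characteristic $p>h$. Parshall and Scott proved that the natural map $\Ext^\bullet_G(L,L')\to\Ext^\bullet_H(L_H,L'_H)$ is surjective if the irreducible modules $L,L'$ have regular highest weights in an ideal on which the Lusztig character formula holds. In Parts I and II we remove the regularity assumption, and replace the hypothesis on an ideal by a hypothesis on two weights. We also prove a converse. In rank at least two, surjectivity together with the expected description of the kernel is equivalent to the character formula, and for large $p$ so is surjectivity in degree one alone. Part III shows that some hypothesis is needed even for restricted weights: for $SL_N$, surjectivity fails there at primes exponentially large in $N$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p$, and let $H$ be a Levi subgroup. Suppose that the dominant weights $\lambda,\mu$ lie in one coset $\Omega$ of the root lattice of $H$. Discarding the weight spaces outside $\Omega$ gives maps
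$$\pi^n_H(\lambda,\mu):\Ext^n_G(L(\lambda),L(\mu))\longrightarrow\Ext^n_H(L_H(\lambda),L_H(\mu)).$$
For first row removal in type $A$, Hemmer \cite{H} showed that $\pi^1_H$ is injective, and he asked whether it is bijective. Parshall and Scott \cite{PS} proved injectivity in general and gave a counterexample to bijectivity for $SL_3$, $p=3$. Their main theorem \cite[Thm.~8.3, Cor.~8.5]{PS} concerns regular weights in a finite ideal on which the Lusztig character formula (LCF) holds. For such weights every $\pi^n_H$ is surjective, and the kernel is generated by the irreducible modules with highest weight outside $\Omega$. In a footnote to their \S7, they suggest that a positive answer to Hemmer's question is nearly equivalent to Lusztig's conjecture.

That conjecture holds for large $p$ \cite{AJS}, \cite{F}, but Williamson \cite{W} has since shown that it fails for primes exponentially large in the rank. The even-odd vanishing behind the theorem of \cite{PS} was extended to more regular weights in \cite{CPS4}. For singular weights it has been proved by Ko \cite{Ko} for quantum groups in characteristic zero; see \cite{Gr} for parabolic category $\mathcal O$, and \cite{R} for Koszulity of singular blocks of the restricted enveloping algebra when $p$ is large. The argument of \cite{Ko} rests on a Koszul grading for affine Lie algebras, which is not available for $G$.

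Part I treats singular weights for $G$ itself, for all $p$ greater than the Coxeter number $h$. Thm.~\ref{singular} says that if one regular irreducible module satisfies even-odd vanishing, then so does each of its nonzero translates to the walls. Nothing is assumed about any other irreducible module. The proof uses the action of the Hecke category on the principal block, conjectured in \cite{RW} and established in \cite{BR}, \cite{Ci}. Its main induction is a parabolic, categorical form of the positivity theorem of Dyer and Lehrer \cite{DL}; compare \cite{Go}.

Part II contains the main results. Thm.~\ref{main} proves that $\pi^\bullet_H(\lambda,\mu)$ is surjective under a hypothesis on the alcoves of $\lambda$ and $\mu$ only. The weights may be singular. For large $p$, this covers the infinite set of all weights $\lambda_0+p\nu$ with $\lambda_0$ restricted and $\Delta(\nu)$ irreducible. Thm.~\ref{equiv} is the converse. In rank at least two, the conclusion of the theorem of \cite{PS} holds on an ideal if and only if the LCF does. It is enough to know this conclusion for the maximal torus in degree two. When the LCF is known for restricted weights, and so for all large $p$, it is enough to know that $\pi^1_H$ is surjective for $H$ of semisimple rank one. For such $p$ the suggested equivalence is therefore exact.

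One might still hope that Hemmer's question has a positive answer for restricted weights, or in the Jantzen region, whenever $p>h$. Part III disproves this. Torsion in the intersection cohomology of a flag variety always produces a counterexample near the Steinberg weight (Thm.~\ref{steinberg}). In type $A$ it produces one with both weights restricted (Thm.~\ref{restricted}), and by \cite{W} the prime can be exponentially large in the rank.

One implication is left open. We do not know whether surjectivity alone, with no information on the kernel, forces the LCF at restricted weights; see Remarks \ref{final}.

\PART{PART I: Even-odd vanishing at singular weights}

Throughout the paper $p>h$. Of the cases $p\geq h$ allowed in \cite{PS}, this omits only $G=SL_p$. After recalling what is known for regular weights, we construct a family of complexes with good parity properties and translate them to the walls.

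\section{Parity and quotient categories}\label{parity}

Our notation is that of \cite{Jan}, except that $\Delta(\lambda)$ and $\nabla(\lambda)$ denote the Weyl and induced modules. Let $C^+$ be the alcove containing $0$, let $S_p$ be the set of reflections in its walls, and let $l$ be the length function of $(W_p,S_p)$. The set $W^+$ of $w\in W_p$ with $w\cdot0\in X^+$ consists of the elements which are minimal in $Ww$. Put $X_0^+=W^+\cdot0$. If $\lambda=w\cdot0$ and $s\in S_p$, put $\lambda s=ws\cdot0$.

Each $\lambda\in X^+$ lies in the upper closure of a unique alcove $w\cdot C^+$, and $w\in W^+$. We set
$$\lambda^\circ=w\cdot0,\qquad l(\lambda)=l(w).$$
If $\nu\uparrow\lambda$ in the linkage order and $\nu\ne\lambda$, then $\nu<\lambda$, $\nu^\circ\uparrow\lambda^\circ$ and $l(\nu)<l(\lambda)$; see \cite[II.6]{Jan}.

For $\sigma\in C^+\cap X$ and $w\in W^+$, put
$$\chi_{KL}(w\cdot\sigma)=\sum_{y\in W^+}(-1)^{l(w)-l(y)}P_{w_0y,w_0w}(1)\ch\Delta(y\cdot\sigma).$$
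The LCF holds for a regular dominant weight $\lambda$ if $\ch L(\lambda)=\chi_{KL}(\lambda)$. By translation, this depends only on the alcove of $\lambda$. For $\lambda_0$ regular and restricted and $\nu\in X^+$, Kato \cite[\S5]{Ka} proved that
\begin{equation}\label{kato}
\chi_{KL}(\lambda_0+p\nu)=\chi_{KL}(\lambda_0)\ch\Delta(\nu)^{(1)}.
\end{equation}

Let $\sC$ be the category of finite dimensional rational $G$-modules, and write $\Hom^n(M,N)=\Hom(M,N[n])$ in $D^b(\sC)$. We say that $M$ has {\it left parity} $e\in\Z/2$ if
$$\Hom^n(M,\nabla(\nu))\neq0\implies n\equiv e+l(\nu)\pmod 2\qquad(\nu\in X^+).$$
{\it Right parity} is defined in the same way using $\Hom^n(\Delta(\nu),M)$. Both properties pass to extensions and direct summands. Call $\lambda\in X^+$ a {\it KL weight} if $L(\lambda)$ has left parity $l(\lambda)$. By duality, $L(\lambda)$ then has right parity $l(\lambda)$ also. For regular $\lambda$, the property depends only on the alcove.

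The following is due to Cline, Parshall and Scott; see \cite[Thm.~5.3]{CPS1}, and \cite[Thm.~4.1]{PS} with its proof.

\begin{thm}\label{cps}
(a) For a finite ideal $\Gamma$ in $(X_0^+,\leq)$, these conditions are equivalent: the LCF holds on $\Gamma$; every $\lambda\in\Gamma$ is a KL weight; $\Ext^1_G(L(\lambda),L(\lambda s))\neq0$ whenever $\lambda,\lambda s\in\Gamma$.

(b) Let $\lambda<\lambda'$ be regular dominant weights which are mirror images in adjacent alcoves. If $\lambda$ is a KL weight and $\Ext^1_G(L(\lambda),L(\lambda'))\neq0$, then $\lambda'$ is a KL weight.
\end{thm}

Let $\Lambda$ be a finite ideal in $(X^+,\uparrow)$, and let $\sC[\Lambda]$ be the Serre subcategory generated by the $L(\nu)$, $\nu\in\Lambda$. It is a highest weight category, and its derived category embeds fully in $D^b(\sC)$. For a coideal $\Xi\subseteq\Lambda$, let $i_*$ be the inclusion of $\sC[\Lambda\setminus\Xi]$ and let $j^*:\sC[\Lambda]\to\sC(\Xi)$ be the quotient functor. These give a recollement of derived categories. The next lemma is a pointwise version of an argument in \cite[\S2]{CPS2}; the same argument is used for parity sheaves in \cite{JMW}.

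\begin{lem}\label{lift}
(a) If $M,N\in D^b(\sC[\Lambda])$ have left parity $e$ and right parity $e'$, respectively, then $j^*:\Hom^n(M,N)\to\Hom^n(j^*M,j^*N)$ is surjective for all $n$.

(b) Let $\lambda,\mu\in\Xi$ be KL weights, and suppose that each $\nu\in\Lambda\setminus\Xi$ with $\nu\uparrow\lambda$ and $\nu\uparrow\mu$ is a KL weight. Then the kernel of $j^*$ on $\Ext^n_G(L(\lambda),L(\mu))$ is spanned by the products $L(\lambda)\to L(\nu)[a]\to L(\mu)[n]$ through these $\nu$.
\end{lem}

\begin{proof}
(a) An object of left parity $e$ is an iterated extension of objects $\Delta(\nu)[m]$ with $m\equiv e+l(\nu)$ \cite[Thm.~2.4]{CPS1}. So its morphisms to an object of right parity $e'$ occur only in degrees congruent to $e+e'$. By adjunction, $j^*M$ and $i^*M$ have left parity $e$ in their respective categories, while $j^*N$ and $i^!N$ have right parity $e'$. Hence the second map in the exact sequence
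$$\Hom^n(M,N)\to\Hom^n(j^*M,j^*N)\to\Hom^{n+1}(i^*M,i^!N)$$
is zero.

(b) These products clearly lie in the kernel. For the converse, use induction on $|\Lambda\setminus\Xi|$. Let $\nu$ be maximal in $\Lambda\setminus\Xi$, so that $\nu$ is minimal in the coideal $\Xi'=\Xi\cup\{\nu\}$. Denote images in $\sC(\Xi')$ by primes. The object $L(\nu)'$ is both standard and costandard. The kernel of the passage from $\sC(\Xi')$ to $\sC(\Xi)$ consists of the morphisms which factor through a direct sum of its shifts. A composite $L(\lambda)'\to L(\nu)'[a]\to L(\mu)'[n]$ has factors in $\Ext^\bullet_G(L(\lambda),\nabla(\nu))$ and $\Ext^\bullet_G(\Delta(\nu),L(\mu))$, so it is zero unless $\nu\uparrow\lambda$ and $\nu\uparrow\mu$. In that case both factors lift to $D^b(\sC)$ by (a). Thus an element of the kernel for $\Xi$ differs from a sum of products through $L(\nu)$ by an element of the kernel for $\Xi'$.
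\end{proof}

\section{Wall-crossing complexes}\label{hecke}

Let $\sC_0$ be the principal block, and write $L_w,\Delta_w,\nabla_w$ for the modules of highest weight $w\cdot0$, $w\in W^+$. Let $\Theta_s$, $s\in S_p$, be the wall-crossing functors. If $w<ws$ and $ws\in W^+$, there are exact sequences
\begin{equation}\label{wall}
0\to\Delta_{ws}\to\Theta_s\Delta_w\to\Delta_w\to0,\qquad 0\to\nabla_w\to\Theta_s\nabla_w\to\nabla_{ws}\to0,
\end{equation}
and $L_{ws}$ occurs once in $\Theta_sL_w$. In all other cases $\Theta_sL_w=0$. See \cite[II.7]{Jan}.

Let $\sD$ be the diagrammatic Hecke category of $(W_p,S_p)$ over $k$, with the realization used in \cite{RW}. It has unit $\one$, generators $B_s$ and grading shift $(1)$. Its antispherical quotient $\sA$ is a right $\sD$-module category in which $\one B_r=0$ for $r\in S_p\cap W$. The first assertion below is proved in \cite{BR} and \cite{Ci}. The second is deduced from it in \cite[\S5]{RW}.

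\begin{thm}\label{action}
The category $\sD$ acts on the right on $\sC_0$, with $B_s$ acting as $\Theta_s$ and $(1)$ acting trivially. There is a $\sD$-module functor $\mathsf f$ from $\sA$ to the category of tilting modules in $\sC_0$, with $\mathsf f\one=L(0)$, such that
$$\bigoplus_{i\in\Z}\Hom_\sA(M,N(i))\cong\Hom_G(\mathsf fM,\mathsf fN).$$
\end{thm}

Passing to complexes gives a functor $\mathsf f:K^b(\sA)\to D^b(\sC_0)$ with the same property, and it commutes with the action of $K^b(\sD)$. Consider the Rouquier complexes
$$E_s=[B_s\to\one(1)],\qquad F_s=[\one(-1)\to B_s],$$
where $B_s$ is in degree $0$ and the differentials are the dot morphisms. They are mutually inverse in $K^b(\sD)$ and satisfy the braid relations \cite{Ro}, \cite[\S6]{ARV}. So reduced expressions define objects $E_y,F_y$ for all $y\in W_p$. After right multiplication by $B_s$, the differential of $E_s$ is a split epimorphism and that of $F_s$ is a split monomorphism, and
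\begin{equation}\label{absorb}
E_sB_s\cong B_s(-1),\qquad F_sB_s\cong B_s(1).
\end{equation}
Put $\{n\}=(-n)[n]$. If $YB_s=0$, then $YF_s\cong Y\{1\}$ and $YE_s\cong Y\{-1\}$.

For $w\in W^+$, define $\tD_w=\one E_w$ and $\tN_w=\one F_w$ in $K^b(\sA)$. Then $\mathsf f\tD_w\cong\Delta_w$. Indeed, in the situation of (\ref{wall}), the dot $\Theta_s\Delta_w\to\Delta_w$ is nonzero, since it becomes a split epimorphism under $\Theta_s$. As $\Hom_G(\Theta_s\Delta_w,\Delta_w)=k$, its kernel is $\Delta_{ws}$ and it is surjective. Similarly $\mathsf f\tN_w\cong\nabla_w$. The chain maps $E_s\to B_s\to F_s$ give a morphism $\tD_w\to\tN_w$ which is nonzero on the highest weight space. Hence $\Hom(\tD_w,\tN_z(i)[j])$ is $k$ if $w=z$ and $i=j=0$, and is zero otherwise.

It follows that any $M\in K^b(\sA)$ is an iterated extension of objects $\tD_w(i)[j]$ for which $\Hom(M,\tN_w(i)[j])\neq0$. To see this, take $w$ maximal such that $L_w$ occurs in the cohomology of $\mathsf fM$. Composition gives a perfect bigraded pairing between the morphisms from shifts of $\tD_w$ to $M$ and those from $M$ to shifts of $\tN_w$. Replace $M$ by the cone of the evaluation map from a sum of shifts of $\tD_w$, and repeat.

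Call $\tD_w\{n\}$ and $\tN_w\{n\}$ {\it test objects} of parity $l(w)+n$, of the first and second kind, respectively. Say that $M\in K^b(\sA)$ is {\it pure of parity $d$} if $\Hom(N,M(i))$, for $N$ of the first kind, and $\Hom(M,N(i))$, for $N$ of the second kind, vanish unless $i=0$ and $N$ has parity $d$. In that case $\mathsf fM$ has left and right parity $d$. By the previous paragraph, we also have $\Hom(M,M(2))=0$.

The next construction is a derived version of the operation $\beta_s$ in \cite[\S4]{PS}. It stands in for the Koszul duality of \cite{AMRW}.

\begin{prop}\label{BS}
If $M$ is pure of parity $d$ and $s\in S_p$, there is a distinguished triangle
\begin{equation}\label{triangle}
M\{-1\}\to Y\to MF_s\to
\end{equation}
in which $YB_s=0$ and $Y$ is pure of parity $d+1$.
\end{prop}

\begin{proof}
The composite of the two dots $M(-1)\to MB_s\to M(1)$ is zero, because $\Hom(M,M(2))=0$. So the second dot factors through a morphism $g:MF_s\to M(1)$, which we complete to (\ref{triangle}). The morphism $gB_s$ is a split epimorphism, and by (\ref{absorb}) its source and target are isomorphic. As morphism spaces are finite dimensional, $gB_s$ is an isomorphism. Hence $YB_s=0$.

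Let $N$ be a test object. At least one of $NE_s$, $NF_s$ is a test object of the same kind and the opposite parity. This is clear if $ws\in W^+$. Otherwise $ws=rw>w$ with $r\in S_p\cap W$, and it follows from $\one B_r=0$.

Suppose first that $NE_s$ is such a test object. Morphisms in either direction between $N$ and grading shifts of $MF_s$ are the same as those between $NE_s$ and grading shifts of $M$. For $M\{-1\}$, use $N\{1\}$ in place of $NE_s$. Thus both outer terms of (\ref{triangle}) satisfy, with respect to $N$, the vanishing required for parity $d+1$. So does $Y$.

Suppose instead that $NF_s$ is such a test object. The autoequivalence $F_s\{-1\}$ fixes $Y$. It carries $N$ to a test object of the same parity, which falls under the first case.
\end{proof}

Starting from $\one$, which is pure of parity $0$, apply Prop.~\ref{BS} successively to the letters of a word $\mathbf s=(s_1,\dots,s_d)$. Let $M_{\mathbf s}\in D^b(\sC_0)$ be the image under $\mathsf f$ of the resulting object. It has left and right parity $d$.

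\begin{lem}\label{summand}
Let $\mathbf s$ be a reduced word for $x\in W^+$. If $x\cdot0$ is a KL weight, then $L_x$ is a direct summand of $M_{\mathbf s}$.
\end{lem}

\begin{proof}
We claim that $L_x$ occurs once in the cohomology of $M_{\mathbf s}$, in degree $0$, and that all other composition factors $L_w$ have $l(w)<l(x)$. By (\ref{wall}), the composition factors of $\Theta_sL_w$ have length at most $l(w)+1$, and only $L_{ws}$ can attain this bound. By (\ref{triangle}), $Y$ agrees with $\Theta_sM$ modulo the composition factors of $M$. The claim follows by induction.

Now let $\Xi=\{x\cdot0\}$ and $\Lambda=\Xi\cup\{w\cdot0:w\in W^+,\ l(w)<l(x)\}$. Then $j^*M_{\mathbf s}\cong j^*L_x$. By Lemma \ref{lift}(a), this isomorphism and its inverse lift to morphisms $L_x\to M_{\mathbf s}\to L_x$. Their composite is nonzero, and so is an isomorphism.
\end{proof}

\section{Translation to the walls}

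Fix a weight $\sigma$ in the closure of $C^+$. Its stabilizer is the subgroup $W_J$ generated by some $J\subset S_p$. Let $\Psi=T_0^\sigma$ be the translation functor, and let $W^J$ be the set of $y\in W_p$ which are minimal in $yW_J$. We use the following facts from \cite[II.7]{Jan}, for $w\in W^+$. The module $\Psi\Delta_w$ is $\Delta(w\cdot\sigma)$ if $w\cdot\sigma$ is dominant, and is zero otherwise. The module $\Psi L_w$ is $L(w\cdot\sigma)$ if $w\cdot\sigma$ is in the upper closure of $w\cdot C^+$, and is zero otherwise. In particular, if $t\in J$ and $\Theta_tL_w=0$, then $\Psi L_w=0$.

We only need the case $y=1$ of the next result, but the induction requires all $y$.

\begin{prop}\label{twisted}
For any word $\mathbf s$ of length $d$ and any $y\in W^J$, the complex $\Psi(M_{\mathbf s}E_y)$ has left parity $d+l(y)$.
\end{prop}

\begin{proof}
Let $d=0$. Write $y=uw$ with $u\in W$, $w\in W^+$ and $l(y)=l(u)+l(w)$. Then $w\in W^J$ and $L(0)E_y\cong\Delta_w[-l(u)]$. If $w\cdot\sigma$ is not dominant, $\Psi$ kills this complex. If it is dominant, then $(w\cdot\sigma)^\circ=w\cdot0$, because $w\in W^J$. In that case $\Delta(w\cdot\sigma)[-l(u)]$ has left parity $l(w)+l(u)$, as required.

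Now assume the assertion for $M=M_{\mathbf s}$ and all $y\in W^J$. Let $Y$ be the complex attached to the word $(\mathbf s,s)$. There is a triangle $M[-1]\to Y\to MF_s\to$, and $YE_s\cong Y[-1]$. For $y\in W^J$ there are three cases.

{\it Case 1: $sy<y$.} Then $sy\in W^J$ and $F_sE_y\cong E_{sy}$. So $\Psi(YE_y)$ is an extension of $\Psi(ME_{sy})$ by $\Psi(ME_y)[-1]$. Both have left parity $d+1+l(y)$.

{\it Case 2: $sy>y$ and $sy\in W^J$.} Then $YE_{sy}\cong YE_y[-1]$, and the assertion follows from Case 1 applied to $sy$.

{\it Case 3: $sy=yt>y$ for some $t\in J$.} Then $E_sE_y\cong E_yE_t$, so $Z=YE_y$ satisfies $ZE_t\cong Z[-1]$. By (\ref{absorb}), $\Theta_tZ\cong\Theta_tZ[-1]$. Since $\Theta_tZ$ is bounded, it is zero. Thus $\Theta_t$, and hence $\Psi$, kills every composition factor of the cohomology of $Z$. So $\Psi Z=0$.
\end{proof}

\begin{thm}\label{singular}
Let $\lambda\in X^+$. If $\lambda^\circ$ is a KL weight, then $\lambda$ is a KL weight.
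\end{thm}

\begin{proof}
Write $\lambda^\circ=x\cdot0$ and $\lambda=x\cdot\sigma$, and let $\mathbf s$ be a reduced word for $x$. By Lemma \ref{summand}, $L(\lambda)=\Psi L_x$ is a direct summand of $\Psi M_{\mathbf s}$. This complex has left parity $l(x)=l(\lambda)$, by Prop.~\ref{twisted}.
\end{proof}

The hypothesis in part (b) below holds if $p\geq2h-3$ and Lusztig's conjecture is true, and so for all large $p$. The regular case of (b) goes back to \cite{CPS4}.

\begin{cor}\label{supply}
Let $\Gamma$ be a finite ideal in $(X_0^+,\leq)$ on which the LCF holds.

(a) Every $\lambda\in X^+$ with $\lambda^\circ\in\Gamma$ is a KL weight.

(b) Suppose that $\Gamma$ contains the restricted weights of $X_0^+$. Let $\lambda=\lambda_0+p\nu$, where $\lambda_0$ is restricted and $\Delta(\nu)$ is irreducible. Then $\lambda^\circ$ and $\lambda$ are KL weights.
\end{cor}

\begin{proof}
Part (a) follows from Thms.~\ref{cps}(a) and \ref{singular}. For (b), it suffices to show that $\kappa+p\nu$ is a KL weight for each restricted $\kappa\in X_0^+$.

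Let $\kappa=0$ and $\xi\in X^+$. By \cite{AJ} and \cite{KLT}, the module $H^n(G_1,\nabla(\xi))^{(-1)}$ has a good filtration, and it vanishes unless $\xi=w\cdot0+p\eta$ with $w\in W$, $\eta\in X$ and $n\equiv l(w)$. Since $L(p\nu)=\Delta(\nu)^{(1)}$, the Hochschild--Serre spectral sequence gives
$$\Ext^n_G(L(p\nu),\nabla(\xi))\cong\Hom_G(\Delta(\nu),H^n(G_1,\nabla(\xi))^{(-1)}).$$
If this is nonzero, then $\xi-p\nu\in\Z\Phi$, so $\langle\eta-\nu,2\rho^\vee\rangle$ is even. Now $l(\xi)=\langle\eta,2\rho^\vee\rangle-l(w)$ and $l(p\nu)=\langle\nu,2\rho^\vee\rangle$. Hence $n\equiv l(\xi)+l(p\nu)$.

If $\kappa\neq0$, choose a restricted $\kappa s<\kappa$. By Thm.~\ref{cps}(a), there is a nonsplit extension $E$ of $L(\kappa)$ by $L(\kappa s)$. The two factors are nonisomorphic irreducible $G_1$-modules, so $E$ does not split over $G_1$. Therefore $E\otimes L(\nu)^{(1)}$ is nonsplit. Apply Thm.~\ref{cps}(b) and induction on $l(\kappa)$.
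\end{proof}

\PART{PART II: Levi subgroups and the character formula}

We now compare $G$ with a standard Levi subgroup $H$, with root system $\Phi_H$. The maximal torus is allowed as a choice of $H$.

\section{A surjectivity theorem}\label{surjectivity}

Let $\lambda,\mu\in X^+$ lie in a coset $\Omega$ of $\Z\Phi_H$, and let $\Lambda$ be the ideal they generate in $(X^+,\leq)$. By \cite[Thm.~8]{CPS3}, recalled in \cite[Thm.~1.1]{PS}, the set $\Xi=\Lambda\cap\Omega$ is a coideal in $\Lambda$ and an ideal in the poset of $H$-dominant weights. Moreover, truncation to $\Omega$ induces an equivalence from $\sC(\Xi)$ to the corresponding Serre subcategory of $H$-modules. Thus $\pi_H^n(\lambda,\mu)$ is the map induced by $j^*$.

A Serre quotient functor cannot split a nonsplit extension of two irreducible objects which it does not kill. In particular, $\pi^1_H(\lambda,\mu)$ is always injective \cite[Thm.~6.1]{PS}.

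\begin{thm}\label{main}
Let $\lambda,\mu\in X^+\cap\Omega$, regular or not, and suppose that $\lambda^\circ$ and $\mu^\circ$ are KL weights.

(a) The map $\pi^n_H(\lambda,\mu)$ is surjective for all $n$, and is an isomorphism for $n=1$.

(b) Suppose also that $\nu^\circ$ is a KL weight for every dominant $\nu\notin\Omega$ with $\nu\uparrow\lambda$ and $\nu\uparrow\mu$. Then the kernel of $\pi^n_H(\lambda,\mu)$ is spanned by the Yoneda products through these $L(\nu)$.
\end{thm}

\begin{proof}
By Thm.~\ref{singular}, the weights $\lambda$ and $\mu$, and in (b) the weights $\nu$, are KL weights. Apply Lemma \ref{lift}.
\end{proof}

Combining this with Cor.~\ref{supply} gives the following.

\begin{cor}\label{maincor}
Let $\Gamma$ be a finite ideal in $(X_0^+,\leq)$ on which the LCF holds, and let $\lambda,\mu\in X^+\cap\Omega$.

(a) If $\lambda^\circ,\mu^\circ\in\Gamma$, then both conclusions of Thm.~\ref{main} hold.

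(b) Suppose that $\Gamma$ contains the restricted weights of $X_0^+$. Write $\lambda=\lambda_0+p\lambda_1$ and $\mu=\mu_0+p\mu_1$ with $\lambda_0,\mu_0$ restricted. If $\Delta(\lambda_1)$ and $\Delta(\mu_1)$ are irreducible, then the conclusion of Thm.~\ref{main}(a) holds.
\end{cor}

For regular weights, (a) recovers the result of \cite{PS}. The weights in (b) lie in no finite ideal, since $\lambda_1$ can be any Steinberg weight $(p^r-1)\rho$.

\section{Equivalent conditions}

The first lemma links the kernel of $\pi^2$, for the maximal torus, with the Jantzen filtration. The idea that information on this filtration implies a character formula goes back to Gabber and Joseph \cite{GJ}.

\begin{lem}\label{jantzen}
Let $\lambda s<\lambda$ be weights in $X_0^+$. Let their common wall be $\langle x+\rho,\beta^\vee\rangle=mp$, with $\beta>0$, and assume that $p\nmid m$. If $\Ext^2_G(L(\lambda),L(\lambda))$ is spanned by products of two degree one classes through modules $L(\nu)$ with $\nu<\lambda$, then $\Ext^1_G(L(\lambda),L(\lambda s))\neq0$.
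\end{lem}

\begin{proof}
Put $L=L(\lambda)$, $R=\operatorname{rad}\Delta(\lambda)$ and $Q=\nabla(\lambda)/L$. Let $\delta\in\Ext^1_G(L,R)$ and $\delta'\in\Ext^1_G(Q,L)$ be the canonical classes. We have $\Ext^\bullet_G(R,\nabla(\lambda))=0$ and $\Ext^{>0}_G(\Delta(\lambda),L)=0$. Hence $f\mapsto\delta'f\delta$ is an isomorphism
$$\Hom_G(R,Q)\cong\Ext^2_G(L,L).$$
For $\nu<\lambda$, the classes in $\Ext^1_G(L,L(\nu))$ have the form $a\delta$ with $a:R\to L(\nu)$. Those in $\Ext^1_G(L(\nu),L)$ have the form $\delta'b$ with $b:L(\nu)\to Q$. Their product corresponds to $ba$. So the hypothesis says that every homomorphism $R\to Q$ has semisimple image.

Let $\phi:\Delta_{\Z}(\lambda)\to\nabla_{\Z}(\lambda)$ be the canonical map of lattices. The $i$th term $\Delta^i$ of the Jantzen filtration is spanned by the image of $\phi^{-1}(p^i\nabla_\Z(\lambda))$, and $\Delta^1=R$. The map $p^{-1}\phi$ induces a homomorphism $R\to Q$. By the elementary divisor theorem, its kernel is $\Delta^2$. Therefore $\Delta^1/\Delta^2$ is semisimple.

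It remains to show that $L(\lambda s)$ occurs in this layer, since it is then a quotient of $R$. The sum formula \cite[II.8.19]{Jan} reads
$$\sum_{i>0}\ch\Delta^i=\sum_{\gamma>0}\ \sum_{0<jp<\langle\lambda+\rho,\gamma^\vee\rangle}v_p(jp)\,\chi(s_{\gamma,jp}\cdot\lambda).$$
Write $\lambda=x\cdot0$, and let $r=s_{\gamma,jp}$ be one of these reflections. Then $l(rx)<l(x)$. If $rx=uy$ with $u\in W$ and $y\in W^+$, the corresponding character is $\pm\ch\Delta_y$, and $l(u)+l(y)\leq l(x)-1$. So $L_{xs}$ occurs only when $y=xs$ and $u=1$, that is, when $r=s_{\beta,mp}$. Its total multiplicity is therefore $v_p(mp)=1$. Thus it occurs in $\Delta^1$ and not in $\Delta^2$.
\end{proof}

The next lemma will provide a wall with $p\nmid m$.

\begin{lem}\label{minimal}
Assume that $G$ has rank at least two. Let $\lambda$ be minimal in $(X_0^+,\leq)$ among the weights for which the LCF fails. Write $\lambda=\lambda_0+p\nu$ with $\lambda_0$ restricted. Then either $\nu=0$, or $\lambda_0\in C^+$ and $\nu\notin pX$.
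\end{lem}

\begin{proof}
Suppose that $\nu\neq0$, and let $A$ be the alcove of $\lambda_0$. By minimality, the LCF holds on every dominant alcove strictly below $A+p\nu$ in the order $\uparrow$. A minimal gallery from $A$ to $A+p\nu$ crosses each of its walls upwards, so the LCF holds on $A$. By (\ref{kato}) and Steinberg's tensor product theorem, $\Delta(\nu)$ is reducible. By (\ref{kato}) again, the LCF fails on $C^++p\nu$. Since $C^++p\nu\uparrow A+p\nu$, we get $A=C^+$.

Suppose that $\nu=p\nu'$. Then $\nu$ is regular and $l(\nu)=\langle\nu',2\rho^\vee\rangle\geq2$, because the rank is at least two. Let $\kappa$ be the mirror image of $\nu$ in an adjacent lower dominant alcove. Then $l(\kappa)\geq1$, so $\Delta(\kappa)$ is reducible \cite[II.7.18]{Jan}. Hence the LCF fails on $C^++p\kappa$. But $\nu-\kappa$ is a positive multiple of a positive root, so $C^++p\kappa$ is strictly below $C^++p\nu$. This contradicts minimality.
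\end{proof}

\begin{thm}\label{equiv}
Assume that $G$ has rank at least two, and let $\Gamma$ be any finite ideal in $(X_0^+,\leq)$. The following are equivalent.

(a) The LCF holds on $\Gamma$.

(b) Let $H$ be any Levi subgroup, and let $\lambda,\mu\in X^+$ lie in a coset $\Omega$ of $\Z\Phi_H$, with $\lambda^\circ,\mu^\circ\in\Gamma$. Then $\pi_H^\bullet(\lambda,\mu)$ is surjective, and its kernel is spanned by products through the $L(\nu)$ with $\nu\notin\Omega$, $\nu\uparrow\lambda$ and $\nu\uparrow\mu$.

(c) For each $\lambda\in\Gamma$, the group $\Ext^2_G(L(\lambda),L(\lambda))$ is spanned by products of two degree one classes through modules $L(\nu)$ with $\nu<\lambda$.

\noindent If the LCF holds for the restricted weights in $\Gamma$, as it does for all large $p$, these conditions are also equivalent to the following one.

(d) The map $\pi^1_H(\lambda,\mu)$ is surjective whenever $H$ has semisimple rank one and $\lambda,\mu\in\Gamma$ are congruent modulo $\Z\Phi_H$.
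\end{thm}

\begin{proof}
By Cor.~\ref{maincor}(a), (a) implies (b). Clearly (b) implies (d). Taking for $H$ the maximal torus, which has no higher $\Ext$-groups, we see that (b) implies (c).

Suppose that (a) fails, and let $\lambda=\lambda_0+p\nu\in\Gamma$ be a minimal weight at which the LCF fails. By Thm.~\ref{cps}(a), all smaller weights in $X_0^+$ are KL weights, and $\lambda$ is not. So Thm.~\ref{cps}(b) gives
\begin{equation}\label{vanish}
\Ext^1_G(L(\lambda),L(\lambda s))=0\quad\text{whenever $\lambda s<\lambda$ and $\lambda s\in X_0^+$.}
\end{equation}
We consider the two cases of Lemma \ref{minimal}.

If $\nu=0$, then $\lambda\neq0$ is restricted, and there is a dominant $\lambda s<\lambda$. The common wall has $0<m<h<p$. By Lemma \ref{jantzen} and (\ref{vanish}), (c) fails.

Otherwise $\lambda\in C^++p\nu$, and there is a simple root $\alpha$ for which $m=\langle\nu,\alpha^\vee\rangle$ is not divisible by $p$. The hyperplane $\langle x+\rho,\alpha^\vee\rangle=mp$ is a lower wall of this alcove, and the mirror image $\lambda s$ is dominant. Again (c) fails. Now let $\Phi_H=\{\pm\alpha\}$. As weights of $SL_2$, $\lambda$ and $\lambda s$ are $a+pm$ and $(p-2-a)+p(m-1)$, for some $0\leq a\leq p-2$. Since $p\nmid m$, Cline's computation \cite{Cl} shows that the corresponding irreducible modules have a nonsplit extension. With (\ref{vanish}), this shows that (d) fails.

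Under the additional hypothesis, only the second case can occur.
\end{proof}

\begin{rems}
(a) The conclusions of \cite[Thm.~8.3]{PS} for any single Levi subgroup $H$, applied to the ideal generated by $\lambda$, already give condition (c) at $\lambda$. They include even-odd vanishing for $H$, so Lemma \ref{lift}(b), applied to $H$, writes each class in $\Ext^2_H(L_H(\lambda),L_H(\lambda))$ as a sum of products of degree one classes. These lift to $G$ by surjectivity, and the kernel is spanned by products as well.

(b) For $G=SL_2$, condition (d) holds trivially on every ideal. So the hypothesis on the rank cannot be dropped.
\end{rems}

\PART{PART III: Counterexamples}

Thm.~\ref{equiv}(d) locates failures of surjectivity outside the restricted region. We now find failures inside it. All groups and irreducible modules are defined over ${\mathbb F}_p$, and the vanishing of $\Ext^1$ is not affected by extension of scalars.

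\section{Around the Steinberg weight}

For $w\in W$, let $\lambda_w=(p-1)\rho+w\rho$. These weights are regular and dominant, and they lie in the Jantzen region if $p\geq2h-2$. Soergel's modular category $\mathcal O$ \cite{S} is a Serre subquotient of $\sC$ whose irreducible objects are the images of the $L(\lambda_w)$.

Let $\sB$ be the complex flag variety with root system $\Phi$. For $v\in W$, let $\IC_v$ be the intersection cohomology complex, with coefficients in ${\mathbb F}_p$, of the corresponding Schubert variety. Achar and Riche \cite[\S2]{AR} prove, for $p>h$, that $\mathcal O$ is equivalent to the category of Bruhat-constructible perverse sheaves on $\sB$, with $L(\lambda_w)$ corresponding to $\IC_{w^{-1}w_0}$. The remark on quotient functors in \S\ref{surjectivity} now gives
\begin{equation}\label{inject}
\Ext^1(\IC_{w^{-1}w_0},\IC_{y^{-1}w_0})=0\implies\Ext^1_G(L(\lambda_w),L(\lambda_y))=0.
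\end{equation}

Call $p$ {\it exceptional} for $\Phi$ if some $\IC_v$ is not a parity complex in the sense of \cite{JMW}. This is the case whenever the $p$-canonical basis of the Hecke algebra of $W$ differs from the Kazhdan--Lusztig basis. The next lemma is the geometric counterpart of Thm.~\ref{cps}(b).

\begin{lem}\label{geometry}
If $p$ is exceptional for $\Phi$, there are $v\in W$ and a simple reflection $s$ such that $\Ext^1(\IC_{vs},\IC_v)=0$.
\end{lem}

\begin{proof}
Let $v$ be minimal such that $\IC_v$ is not a parity complex, and choose $s$ with $vs<v$. Let $q$ be the ${\mathbb P}^1$-fibration from $\sB$ to the partial flag variety of type $s$. Then $\IC_v=q^!I[-1]$ for an irreducible perverse sheaf $I$. Put $K=q_*\IC_{vs}$. By adjunction,
$$\Ext^1(\IC_{vs},\IC_v)\cong\Hom(K,I).$$

The complex $K$ is self-dual, and it is a parity complex \cite[\S4]{JMW}. Its perverse cohomology lies in degrees $-1,0,1$. If $A={}^pH^1(K)$ were nonzero, adjunction would embed $\IC_{vs}$ in $q^!A[-1]$. This is impossible, since $\IC_{vs}$ is not a shifted pullback along $q$. By duality, $K$ is perverse. Restriction to the open cell of its support shows that $I$ occurs exactly once as a composition factor.

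A nonzero map $K\to I$ and its dual $I\to K$ would therefore make $I$ a direct summand of $K$. Then $I$, and with it $\IC_v$, would be a parity complex. So $\Hom(K,I)=0$.
\end{proof}

Right multiplication on $v$ corresponds to left multiplication on $w$. This is what makes the missing extension visible in a Levi subgroup.

\begin{thm}\label{steinberg}
If $p$ is exceptional for $\Phi$, there are $w\in W$ and a simple root $\alpha$ such that $\pi^1_H(\lambda_{s_\alpha w},\lambda_w)$ is not surjective, where $\Phi_H=\{\pm\alpha\}$.
\end{thm}

\begin{proof}
Take $v,s$ as in Lemma \ref{geometry}, and define $w,\alpha$ by $v=w^{-1}w_0$ and $s_\alpha=w_0sw_0$. Then $vs=(s_\alpha w)^{-1}w_0$, so the source of the map is zero by (\ref{inject}). The two weights differ by $m\alpha$, where $m=\langle w\rho,\alpha^\vee\rangle$ and $0<|m|<p$. As weights of $SL_2$, they are $p-1\pm m$. The Weyl module of the larger one is a nonsplit extension of the two irreducible modules. So the target is nonzero.
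\end{proof}

\section{Type $A$}

The two weights in Thm.~\ref{steinberg} are separated by a wall orthogonal to a simple root, so they cannot both be moved into the restricted region. In type $A$ we avoid this by inserting an extra row between each two consecutive rows.

\begin{thm}\label{restricted}
Let $G=SL_N$, where $N=2n-1<p$, and suppose that $p$ is exceptional for $A_{n-1}$. Then there are a Levi subgroup $H$ of type $A_2$ and regular restricted weights $\lambda,\mu$, congruent modulo $\Z\Phi_H$, such that
$$\Ext^1_G(L(\lambda),L(\mu))=0,\qquad\Ext^1_H(L_H(\lambda),L_H(\mu))\neq0.$$
\end{thm}

\begin{proof}
By Lemma \ref{geometry}, there are $u\in{\mathfrak S}_n$ and a simple reflection $s_i$ with $\Ext^1(\IC_{us_i},\IC_u)=0$ on the flag variety $\sB_n$ of $SL_n$. Let ${\mathfrak S}_n\subset{\mathfrak S}_N$ permute $1,\dots,n$. Define $v_0\in{\mathfrak S}_N$ by
$$v_0(2j-1)=j\quad(1\leq j\leq n),\qquad v_0(2j)=n+j\quad(1\leq j<n).$$
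Then $v_0$ is minimal in ${\mathfrak S}_nv_0$. Put $v=uv_0$ and $v'=us_iv_0$.

The union $U$ of the Schubert cells in $\sB_N$ indexed by ${\mathfrak S}_nv_0$ is an orbit of a parabolic subgroup. It is a bundle over $\sB_n$ whose fibres are affine spaces, and the cell of $zv_0$ is the inverse image of the cell of $z$. Pullback along this bundle is fully faithful on derived categories. Up to a fixed shift, it takes $\IC_z$ to $\IC_{zv_0}|_U$. So the restrictions of $\IC_{v'}$ and $\IC_v$ to $U$ have no nonsplit extension. Both sheaves are supported on $\overline U$, and restriction from $\overline U$ to $U$ is a quotient functor which kills neither of them. Hence $\Ext^1(\IC_{v'},\IC_v)=0$. Define $w,w'$ by $v=w^{-1}w_0$ and $v'=w'^{-1}w_0$. By (\ref{inject}),
$$\Ext^1_G(L(\lambda_{w'}),L(\lambda_w))=0.$$

Up to an additive constant, the $j$th coordinate of $w\rho$ is $-v(N+1-j)$, and similarly for $w'\rho$. Both $v$ and $v'$ take their values greater than $n$ at the even positions. So $\langle w\rho,\alpha_j^\vee\rangle$ and $\langle w'\rho,\alpha_j^\vee\rangle$ are positive for odd $j$ and negative for even $j$. Let $\nu=\sum_{j\text{ odd}}\varpi_j$. It follows that
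$$\lambda=\lambda_{w'}-p\nu\quad\text{and}\quad\mu=\lambda_w-p\nu$$
are both regular and restricted. As in the proof of Cor.~\ref{supply}, a nonsplit extension of $L(\lambda)$ by $L(\mu)$ would remain nonsplit after tensoring with $L(\nu)^{(1)}$. Therefore $\Ext^1_G(L(\lambda),L(\mu))=0$.

Finally, $v'$ is obtained from $v$ by exchanging the entries in positions $2i-1$ and $2i+1$. So $w'=s_\beta w$, where $\beta=\alpha_m+\alpha_{m+1}$ and $m=N-2i$. Since $\langle\nu,\beta^\vee\rangle=1$, we have $\lambda=s_{\beta,p}\cdot\mu$. Let $H$ have simple roots $\alpha_m,\alpha_{m+1}$. As weights of $SL_3$, $\lambda$ and $\mu$ are mirror images in the two restricted alcoves. The Weyl module of the upper weight has exactly these two composition factors, so $\Ext^1_H(L_H(\lambda),L_H(\mu))\neq0$.
\end{proof}

The appendix to \cite{W}, by Kontorovich, McNamara and Williamson, provides a constant $c_0>1$ with the following property. For all large $n$, the $p$-canonical and Kazhdan--Lusztig bases for ${\mathfrak S}_n$ differ for some prime $p>c_0^n$. Hence we obtain:

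\begin{cor}\label{exponential}
There is a constant $c>1$ such that, for every sufficiently large odd $N$, there is a prime $p>c^N$ for which some map $\pi^1_H(\lambda,\mu)$ for $SL_N$, with $\lambda,\mu$ regular and restricted, is not surjective. In particular, no bound on $p$ which is polynomial in $h$ can replace the hypothesis of Thm.~\ref{main}, even for restricted weights.
\end{cor}

\begin{rems}\label{final}
(a) These examples apply to Hemmer's original map. One passes from $SL_N$ to $H$ by deleting end nodes of the Dynkin diagram one at a time, and one of the resulting injections is not surjective. That step removes the first or the last row for some $GL_r$ with $r\leq N$. Dualizing exchanges these two operations. So first row removal fails to be bijective on $\Ext^1$ for a pair of regular restricted weights of $GL_r$, with $p>c^r$.

(b) We have not shown that surjectivity of all the maps $\pi^\bullet_H$ implies the LCF at restricted weights. Let $\lambda$ be a minimal weight at which the LCF fails, and suppose that it is restricted. By (\ref{vanish}), surjectivity fails if some dominant $\lambda s<\lambda$ differs from $\lambda$ by a multiple of a root of a proper Levi subgroup $H$, and the LCF for $H$ holds at all weights up to $\lambda$. This argument gives nothing when all such roots involve every simple root, as happens for the top restricted alcove in type $A$. There our only criterion is condition (c) of Thm.~\ref{equiv}.
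\end{rems}

\end{document}
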